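\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\cal F}}
\def\su{\mathfrak{su}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\mybox{\hfill$\Box$}
\begin{document}
\begin{center}
{\Large\bf A sharp Hausdorff--Young inequality\\[1mm] for the parabose Fourier transform}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The discrete Hahn-Fourier transform of the $\su(2)_\alpha$ oscillator is a finite model of the
parabose Fourier transform, also known as the Dunkl transform on the line.
We compute the $L^p\to L^{p/(p-1)}$ norm of the latter on real functions, for all $1<p<2$ and all
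$\alpha\ge0$. It is the Babenko--Beckner constant raised to the power $2\alpha+2$, and Gaussians are
the only extremal functions. The same constant is valid for complex functions when the momentum
density is symmetrized; without symmetrization the norm is determined up to a factor $4/\pi$.
We deduce a sharp entropic uncertainty relation for the parabose oscillator and a sharp Young
inequality for the Dunkl convolution. The proof uses a monotone flow of matrix-valued functions.
\end{abstract}

\section{Introduction}

A deformed oscillator comes with a deformed Fourier transform, and one would like to know how much of
ordinary Fourier analysis survives the deformation. For the finite $\su(2)$ oscillator~\cite{Atak} the
continuum limit is the usual Fourier transform. Jafarov, Stoilova and Van der Jeugt~\cite{JSV} deformed
this model by a parameter $\alpha$ and computed its discrete Hahn-Fourier transform. They found that it
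has the algebraic properties of a Fourier transform, and that it tends to the transform
$\F$ of Mukunda {\em et al}~\cite{Mukunda}, which relates position and momentum wavefunctions of the
parabose oscillator of order
\[
d=2\alpha+2 .
\]
In harmonic analysis $\F$ is the Dunkl transform of rank one~\cite{deJeu,Rosenblum}.
The present paper concerns the quantitative side of the question: how well can a function and its
transform under $\F$ be localized simultaneously?

In the canonical case $d=1$ the answer is the sharp Hausdorff--Young inequality.
Throughout the paper,
\begin{equation}
1<p<2,\qquad q=\frac{p}{p-1},\qquad C_p=\big(p^{1/p}/q^{1/q}\big)^{1/2}.
\label{Cp}
\end{equation}
The Fourier transform has norm $C_p$ from $L^p$ to $L^q$. This was shown by Babenko~\cite{Babenko} for even
integers $q$, and by Beckner~\cite{Beckner} in general. The extremal functions were determined by
Lieb~\cite{Lieb}. Exponents close to~2, which Babenko's method does not reach, are of special interest,
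because they yield the entropic uncertainty relation~\cite{Beckner,BBM}.

For the Hankel transform (the restriction of $\F$ to even functions) an inequality of this kind is due
to Fitouhi~\cite{Fitouhi}. The closest earlier work for $\F$ itself is Bouzeffour's analogue of Babenko's
inequality~\cite{Bouzeffour}. As far as we know, no sharp bound for general $q$ has been published
for functions that are not even. Interpolation gives the constant~1 and a non-sharp entropic inequality;
see Johansen~\cite{Johansen}, who draws attention to the problem of sharp constants.
The obstacle is that $\F$ mixes the values at $x$ and $-x$ and has no translation symmetry.

We shall prove that for $\alpha\ge0$ the norm of $\F$ on real functions is exactly $C_p^{\,d}$, and that it
is attained only by Gaussians. Together with Beckner's theorem this covers the parabose oscillators of
all integer orders. The theorem holds for functions with values in $\R^n$, so it also gives a sharp
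inequality for every complex wavefunction, with the momentum density symmetrized.
It does not settle the whole problem. For complex functions without symmetrization we obtain the norm
only up to a factor $4/\pi$, and the range $-\frac12<\alpha<0$ is not covered.

Three known ideas enter the proof. The first is the realization of parabose operators by
anticommuting matrices, which goes back to Green~\cite{Green} and is familiar in Clifford analysis.
The second is Janson's flow~\cite{Janson,IV}. The third is the comparison of Hessians of Schatten norms
by Qiu and Xiong~\cite{QX}, whose equality case was used by Wu and Yang~\cite{WY}; we need it for the
exponent $p$ instead of $q$. We show that these can be combined for all real $d\ge2$ using only Pauli matrices.
The flow keeps the same Schatten $p$-norm at all times. It nevertheless produces the
$L^q$ norm on the momentum side, because for a real function the two singular values there coincide.

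In section~2 we define the transform and state the theorem, and section~3 gives its
consequences. The matrix model is set up in section~4. The inequality is proved in section~5,
and the extremal functions are found in section~6. Section~7 is a summary.

\section{The parabose Fourier transform and its norm}

Let $\alpha\ge0$. Unless stated otherwise, $L^p$ norms refer to the first of the measures
\[
d\mu(x)=\frac{|x|^{2\alpha+1}\,dx}{2^{\alpha+1}\Gamma(\alpha+1)},\qquad d\gamma(x)=e^{-x^2/2}d\mu(x)
\]
on $\R$. The second is a probability measure. The Dunkl operator and the Dunkl kernel are
\begin{align*}
Tg(x)&=g'(x)+\Big(\alpha+\frac12\Big)\frac{g(x)-g(-x)}{x},\\
E(x)&={}_0F_1\Big(\alpha+1;\frac{x^2}{4}\Big)+\frac{x}{2\alpha+2}\;{}_0F_1\Big(\alpha+2;\frac{x^2}{4}\Big).
\end{align*}

\begin{defi}
The parabose Fourier transform of $f\in L^1$ is
\[
\F f(y)=\int E(-ixy)f(x)\,d\mu(x).
\]
\end{defi}

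When the square root of the weight is absorbed in the wavefunctions, this kernel becomes the limit
kernel of~\cite[\S5]{JSV}, up to complex conjugation.
We use the following standard facts~\cite{deJeu,Rosenblum}. One has $T_xE(ax)=aE(ax)$ and
$|E(x)|\le e^{|\re x|}$, and
\begin{equation}
\int E(ax)E(bx)\,d\gamma(x)=e^{(a^2+b^2)/2}E(ab)\qquad(a,b\in\C).
\label{gauss}
\end{equation}
The transform $\F$ maps $L^1$ injectively into $C_0(\R)$, maps the Schwartz space onto itself, and is
unitary on $L^2$. By interpolation it is a contraction from $L^p$ to $L^q$.
On vector-valued functions it acts componentwise, and $|\cdot|$ is the Euclidean norm.

Our main result reads as follows.

\begin{theo}
Let $\alpha\ge0$, $d=2\alpha+2$ and $n\ge1$, and let $p,q,C_p$ be as in~\eqref{Cp}.
For every $f\in L^p$ with values in $\R^n$,
\begin{equation}
\|\F f\|_q\le C_p^{\,d}\,\|f\|_p .
\label{main}
\end{equation}
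Equality holds if and only if $f(x)=v\,e^{-\lambda x^2}$ with $v\in\R^n$ and $\lambda>0$.
\label{maintheo}
\end{theo}

That Gaussians give equality follows from~\eqref{gauss}, since
\[
\F(e^{-\lambda x^2})=(2\lambda)^{-d/2}e^{-y^2/4\lambda},\qquad
\int e^{-\lambda x^2}d\mu=(2\lambda)^{-d/2}.
\]
The rest of the proof occupies sections~4--6.

\section{Complex wavefunctions, entropy and convolution}

For a complex function $f$, put
\[
f^\sharp(x)=\Big(\frac{|f(x)|^2+|f(-x)|^2}{2}\Big)^{1/2}.
\]

\begin{prop}
For every complex $f\in L^p$,
\begin{equation}
\|(\F f)^\sharp\|_q\le C_p^{\,d}\|f\|_p,\qquad \|\F f\|_q\le C_p^{\,d}\|f^\sharp\|_p ,
\label{sym}
\end{equation}
and both constants are sharp. In particular \eqref{main} holds whenever $|f|$ or $|\F f|$ is even.
The norm of $\F$ on the complex space $L^p$ satisfies
\begin{equation}
C_p^{\,d}\le\|\F\|_{p\to q}\le K_p\,C_p^{\,d},\qquad
K_p=\Big(\frac1\pi\int_0^{2\pi}|\cos\theta|^p\,d\theta\Big)^{1/p}\le\frac4\pi .
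\label{Kp}
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Write $f=f_1+if_2$ with $f_1,f_2$ real. Then $\overline{\F f(-y)}=\F f_1(y)-i\F f_2(y)$, so
$(\F f)^\sharp=|(\F f_1,\F f_2)|$. The first inequality in~\eqref{sym} is thus the case $n=2$ of
Theorem~\ref{maintheo}. The second follows by duality, because
\[
\Big|\int(\F f)\,g\,d\mu\Big|=\Big|\int f\,\F g\,d\mu\Big|\le\int f^\sharp(\F g)^\sharp d\mu
\le C_p^{\,d}\|f^\sharp\|_p\|g\|_p .
\]
For~\eqref{Kp}, let $f_\theta=\re(e^{i\theta}f)$, so that
$2\F f_\theta(y)=e^{i\theta}\F f(y)+e^{-i\theta}\overline{\F f(-y)}$.
Apply the Hausdorff--Young inequality for Fourier series in $\theta$, take the $L^q$ norm in $y$,
and use Minkowski's inequality and~\eqref{main}:
\[
2^{1/q}\|\F f\|_q\le2\Big(\int_0^{2\pi}\|\F f_\theta\|_q^p\,\frac{d\theta}{2\pi}\Big)^{1/p}
\le2\,C_p^{\,d}\Big(\int_0^{2\pi}|\cos\theta|^p\,\frac{d\theta}{2\pi}\Big)^{1/p}\|f\|_p .
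\]
This is the upper bound. Gaussians give the lower bound and the sharpness of~\eqref{sym}.
\mybox

\medskip
The entropy of a probability density $\varrho$ is $H(\varrho)=-\int\varrho\log\varrho\,d\mu$.

\begin{prop}
Let $\psi\in L^1\cap L^2$ with $\|\psi\|_2=1$. If both entropies are finite, then
\begin{equation}
H\big(|\psi|^2\big)+H\big(((\F\psi)^\sharp)^2\big)\ge(2\alpha+2)(1-\log2),
\label{ent}
\end{equation}
with equality for the ground state $2^{d/4}e^{-x^2/2}$.
For real $\psi$ the second term is the momentum entropy $H(|\F\psi|^2)$.
\end{prop}

\noindent{\bf Proof.}
Let $1/p=\frac12+\delta$ with $\delta\downarrow0$. Then
\[
\log\|\psi\|_p=\delta H(|\psi|^2)+o(\delta),\qquad
\log\|(\F\psi)^\sharp\|_q=-\delta H\big(((\F\psi)^\sharp)^2\big)+o(\delta).
\]
Differentiation under the integral is justified by monotone convergence of the difference quotients.
Since $\log C_p=-\delta(1-\log2)+o(\delta)$, the claim follows from~\eqref{sym}.
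\mybox

\medskip
The interpolation bound gives only $0$ in the right hand side of~\eqref{ent}.

The Dunkl convolution is defined by $\F(f*g)=\F f\,\F g$. It does not preserve
positivity~\cite{Rosler}, so Young's inequality for it cannot be reduced to positive functions in the usual way.

\begin{prop}
Let $1<p_1,p_2,p_3\le2$ with $\sum1/p_j=2$, let $q_j$ be the conjugate exponents, and put $C_2=1$.
If $f$ and $g$ are Schwartz functions and $f$ is real, then
\[
\|f*g\|_{q_3}\le(C_{p_1}C_{p_2}C_{p_3})^d\,\|f\|_{p_1}\|g\|_{p_2},
\]
and the constant is sharp.
\end{prop}

\noindent{\bf Proof.}
If $g$ is real, so is $f*g$, and it suffices to test against real Schwartz functions $h$.
Apply H\"older's inequality with $\sum1/q_j=1$ to
$\int(f*g)h\,d\mu=\int\F f\,\F g\,\overline{\F h}\,d\mu$, and then use~\eqref{main} or unitarity.
All steps are equalities when the three transforms are $e^{-y^2/q_j}$.
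For $g=g_1+ig_2$, Minkowski's inequality gives
$\|f*g\|_{q_3}^2\le\sum_k\|f*g_k\|_{q_3}^2$ and $\sum_k\|g_k\|_{p_2}^2\le\|g\|_{p_2}^2$.
\mybox

\section{A matrix model and its properties}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $w\in\C^3$ put
\[
W=w_1\sigma_1+w_2\sigma_2+w_3\sigma_3,\qquad z=w_1^2+w_2^2+w_3^2,
\]
so that $W^2=zI$. An entire function can be written as $g(x)=g_0(x^2)+xg_1(x^2)$, and then
\begin{equation}
g(W)=g_0(z)I+g_1(z)W.
\label{lift}
\end{equation}
The order $d$ enters through the operator
\[
L_w=\sum_{j=1}^3c_j\frac{\partial^2}{\partial w_j^2},\qquad(c_1,c_2,c_3)=(1,1,d-2).
\]
Our assumption $\alpha\ge0$ means that all $c_j$ are nonnegative.

\begin{lemm}
At points with $w_3=0$ one has $L_w\,g(W)=(T^2g)(W)$.
\label{lemT}
\end{lemm}

\noindent{\bf Proof.}
For any entire $k$, $T[k(x^2)]=2xk'(x^2)$ and $T[xk(x^2)]=d\,k(x^2)+2x^2k'(x^2)$. Hence
\[
(T^2g)(W)=\big(4zg_0''+2d\,g_0'\big)I+\big(4zg_1''+(2d+4)g_1'\big)W .
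\]
Differentiating~\eqref{lift} and putting $w_3=0$ gives the same expression.
\mybox

\medskip
We shall evaluate functions of $x,y\in\R^3$ at the points
\begin{equation}
x=(r,0,0),\qquad y=(t\cos\theta,t\sin\theta,0)\qquad(r,t>0,\ 0<\theta<\pi).
\label{points}
\end{equation}
Let $\omega$ be the probability measure on $(0,\pi)$ proportional to $\sin^{d-2}\theta\,d\theta$.
For $s>0$, let $\nu_s$ be the probability measure on $(0,\infty)$ proportional to
$r^{d-1}e^{-r^2/2s}dr$, and let $\nu_0$ be the unit mass at~0. Write
${\cal B}_r=\partial_r^2+\frac{d-1}{r}\partial_r$.
If $k$ is smooth on $[0,\infty)$ with polynomially bounded derivatives, then rescaling and one
integration by parts give
\begin{equation}
\frac{d}{ds}\int k\,d\nu_s=\frac1{2s}\int rk'\,d\nu_s=\frac12\int{\cal B}_rk\,d\nu_s .
\label{heat}
\end{equation}

\begin{lemm}
Let $V(x,y)$ be smooth on $\R^3\times\R^3$ and invariant under simultaneous rotations.
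Then, at the points~\eqref{points},
\[
\int L_xV\,d\omega={\cal B}_r\int V\,d\omega,\qquad \int L_yV\,d\omega={\cal B}_t\int V\,d\omega .
\]
\label{lemL}
\end{lemm}

\noindent{\bf Proof.}
$V$ depends only on $r=|x|$, $t=|y|$ and the angle $\theta$ between $x$ and $y$. We have
\[
L_xV={\cal B}_rV+r^{-2}\big(V_{\theta\theta}+(d-2)\cot\theta\;V_\theta\big).
\]
Indeed, for $d=2$ and $d=3$ this is the Laplacian in polar coordinates, and both sides are affine in~$d$.
The last bracket, multiplied by $\sin^{d-2}\theta$, equals $\partial_\theta(\sin^{d-2}\theta\;V_\theta)$.
It integrates to zero, since $V$ extends to a smooth even $2\pi$-periodic function of~$\theta$.
The same argument applies to $L_y$.
\mybox

\medskip
For a complex $2\times m$ matrix $Y$, define
\[
S(Y)=\tfrac12\tr\,(YY^*)^{p/2},\qquad U(Y)=S(Y)^{q/p}.
\]
These functions are smooth on the matrices of rank~2. We write $U'[B]$ and $U''[B]$ for the first two
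derivatives of $U(Y+hB)$ in the real variable $h$ at $h=0$, and similarly for~$S$.
The following is our version of the Hessian comparison of~\cite{QX}.

\begin{lemm}
If $Y$ has rank~2, then for every complex $2\times m$ matrix $B$
\[
\Delta(Y,B):=U''[B]-(p-1)U''[iB]-(2-p)\frac{U'[B]^2}{U}\ \ge\ 0 .
\]
If $\Delta(Y,B)=0$, then $B=ZY$ for a $2\times2$ matrix $Z$. If moreover the traceless part $N$ of $YY^*$
is nonzero, then $Z=cI+\xi N$ with $c\in\C$ and $\xi\in\R$.
\label{lemH}
\end{lemm}

\noindent{\bf Proof.}
By unitary invariance we may take $Y=(\Lambda,0)$, where $\Lambda=\diag(\lambda_1,\lambda_2)$ and
$\lambda_j>0$. Write $B=(P+iQ,R)$ with $P,Q$ Hermitian $2\times2$ matrices, and let $R_1,R_2$ be the rows of~$R$.
Then $(Y+hB)(Y+hB)^*=\Lambda^2+hM+h^2BB^*$, where
\[
M_{jk}=(\lambda_j+\lambda_k)P_{jk}+i(\lambda_k-\lambda_j)Q_{jk}.
\]
The second order perturbation formula for a trace gives
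\[
\frac2pS''[B]=\frac12\sum_{j,k}\frac{\lambda_j^{p-2}-\lambda_k^{p-2}}{\lambda_j^2-\lambda_k^2}\,|M_{jk}|^2
+\sum_j\lambda_j^{p-2}(BB^*)_{jj}.
\]
Here and below, divided differences at equal arguments are derivatives.
When the terms $(j,k)$ and $(k,j)$ are added, the products of $P$ with $Q$ cancel, and we obtain
\begin{equation}
\frac2pS''[B]=\sum_j\lambda_j^{p-2}\big((p-1)P_{jj}^2+Q_{jj}^2+|R_j|^2\big)+2a|P_{12}|^2+2b|Q_{12}|^2,
\label{S2}
\end{equation}
with
\[
a=\frac{\lambda_1^{p-1}-\lambda_2^{p-1}}{\lambda_1-\lambda_2},\qquad
b=\frac{\lambda_1^{p-1}+\lambda_2^{p-1}}{\lambda_1+\lambda_2}.
\]
Put $\pi_j=\lambda_j^p/(2S)$ and $\eta_j=Q_{jj}/\lambda_j$. Then $\pi_1+\pi_2=1$ and
$S'[iB]/S=-p\sum_j\pi_j\eta_j$. Since $q-p=q(2-p)$, the chain rule gives
\[
\frac{U''}{U}=\frac qp\,\frac{S''}{S}+(2-p)\Big(\frac{U'}{U}\Big)^2,\qquad \frac{U'}{U}=\frac qp\,\frac{S'}{S}.
\]
Replacing $B$ by $iB$ replaces $(P,Q,R)$ by $(-Q,P,iR)$. Using~\eqref{S2} and $(p-1)q=p$, we find
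\begin{align}
\frac{\Delta(Y,B)}{qU}={}&p(2-p)\,\pi_1\pi_2(\eta_1-\eta_2)^2+\frac{2-p}{2S}\sum_j\lambda_j^{p-2}|R_j|^2\nonumber\\
&+\frac{a-(p-1)b}{S}\,|P_{12}|^2+\frac{b-(p-1)a}{S}\,|Q_{12}|^2 .
\label{Delta}
\end{align}
If $\lambda_1/\lambda_2=e^{2\kappa}$, then $a/b=\tanh((p-1)\kappa)/\tanh\kappa$.
The function $\tanh$ is increasing and strictly concave on $(0,\infty)$. Hence $p-1\le a/b<1$,
with $a/b=p-1$ only for $\lambda_1=\lambda_2$. So all terms in~\eqref{Delta} are nonnegative.

If they all vanish, then $R=0$, and $B=ZY$ with $Z=(P+iQ)\Lambda^{-1}$. If also $\lambda_1\ne\lambda_2$, then
$P_{12}=Q_{12}=0$ and $\eta_1=\eta_2$. Thus $Z$ is diagonal and its two entries have the same imaginary part.
\mybox

\section{A monotone flow and the proof of the inequality}

Write
\begin{equation}
f(x)=\phi(\sqrt p\,x)\,e^{-x^2/2},\qquad \rho=\sqrt{p-1}=\sqrt{p/q}.
\label{phi}
\end{equation}
Assume first that $\phi$ is a polynomial with coefficients in $\R^n$. Then
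\begin{equation}
u(x,\tau):=e^{\tau T^2/2}\phi(x)
=\tau^{-d/2}\int e^{-(x^2+v^2)/2\tau}E(xv/\tau)\,\phi(v)\,d\mu(v)
\label{u}
\end{equation}
is a polynomial in $x$ and $\tau$ with real coefficients. The integral form holds for $\tau>0$ and $x\in\C$;
it follows from~\eqref{gauss} by rescaling and comparing coefficients of the powers of~$b$.
Taking $\tau=p$ in it gives $\F f(y)=e^{-y^2/2}u(-i\sqrt p\,y,p)$. Therefore
\begin{equation}
\|f\|_p^p=p^{-d/2}\int|\phi|^p\,d\gamma,\qquad
\|\F f\|_q^q=q^{-d/2}\int|u(-i\rho y,p)|^q\,d\gamma(y).
\label{norms}
\end{equation}

For $0\le s\le1$, let $G$ be the $2\times2n$ matrix formed from the components of $u$,
\begin{equation}
G=\big(u^{(1)}(W,\tau),\ldots,u^{(n)}(W,\tau)\big),\qquad \tau=p(1-s),\qquad w=x-i\rho y,
\label{G}
\end{equation}
where now $x,y\in\R^3$. Fix $\varepsilon>0$, and put $Y=(G,\varepsilon I)$ and $Y_j=\partial Y/\partial w_j$.
Because $YY^*\ge\varepsilon^2I$, the function $V(x,y,s)=U(Y)$ is smooth, is at least $\varepsilon^q$, and has
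polynomially bounded derivatives. This justifies all differentiations under the integrals below.
A simultaneous rotation of $x$ and $y$ conjugates $W$ by a unitary matrix, so it leaves $V$ unchanged.

Let $\langle\,\cdot\,\rangle$ denote integration over the points~\eqref{points} against
$d\nu_{1-s}(t)\,d\omega(\theta)$, and define
\[
\Phi(r,s)=\langle V\rangle,\qquad J(s)=\int\Phi(r,s)^{p/q}\,d\nu_s(r).
\]

\begin{prop}
The function $J$ is continuous on $[0,1]$, and
\begin{align}
J(0)&=\Big(\int\big(|u(-i\rho y,p)|^2+\varepsilon^2\big)^{q/2}d\gamma(y)\Big)^{p/q},\label{J0}\\
J(1)&=\int\big(|\phi|^2+\varepsilon^2\big)^{p/2}d\gamma .\label{J1}
\end{align}
For $0<s<1$,
\begin{equation}
J'(s)\ge\frac{p}{2q}\int\Phi^{p/q-1}\,\langle X\rangle\,d\nu_s\ \ge\ 0,
\label{mono}
\end{equation}
where
\[
X=\Delta(Y,Y_1)+\Delta(Y,Y_2)+(2-p)\frac{U'[Y_2]^2}{U}.
\]
\label{flow}
\end{prop}

\noindent{\bf Proof.}
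Continuity follows on rescaling $r$ by $\sqrt s$ and $t$ by $\sqrt{1-s}$.

For $s=1$ we have $y=0$ and $\tau=0$. The matrix $W$ is Hermitian with eigenvalues $\pm r$, so $GG^*$ has
eigenvalues $|\phi(\pm r)|^2$. This gives~\eqref{J1}.
For $s=0$ we have $x=0$ and $\tau=p$. The matrix $W$ is normal with eigenvalues $\pm i\rho t$, so $GG^*$ has
eigenvalues $|u(\pm i\rho t,p)|^2$. These are equal because $u$ has real coefficients, and~\eqref{J0} follows.

Let $0<s<1$. By~\eqref{heat} and Lemma~\ref{lemL},
\[
\partial_s\Phi=\langle\partial_sV-\tfrac12L_yV\rangle,\qquad {\cal B}_r\Phi=\langle L_xV\rangle,\qquad
\partial_r\Phi=\langle U'[Y_1]\rangle .
\]
Applying~\eqref{heat} once more, and using $1-p/q=2-p$, we get
\begin{equation}
J'(s)=\frac p{2q}\int\Phi^{p/q-1}
\Big\{\langle2\partial_sV+L_xV-L_yV\rangle-(2-p)\frac{\langle U'[Y_1]\rangle^2}{\Phi}\Big\}d\nu_s .
\label{Jprime}
\end{equation}
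Now $\partial_{x_j}Y=Y_j$ and $\partial_{y_j}Y=-i\rho Y_j$, so $L_xY-L_yY=(1+\rho^2)L_wY=p\,L_wY$.
At the points~\eqref{points} we have $w_3=0$, and Lemma~\ref{lemT} gives $2\partial_sY=-p\,L_wY$.
Hence the terms with $U'$ in the chain rule cancel:
\begin{align*}
2\partial_sV+L_xV-L_yV&=\sum_{j=1}^3c_j\big(U''[Y_j]-(p-1)U''[iY_j]\big)\\
&\ge X+(2-p)\frac{U'[Y_1]^2}{U}.
\end{align*}
In the last step we dropped the term $j=3$, which is nonnegative by Lemma~\ref{lemH} and $c_3\ge0$.
Finally, $\langle U'[Y_1]\rangle^2\le\Phi\,\langle U'[Y_1]^2/U\rangle$ by the Cauchy--Schwarz inequality,
and $X\ge0$ by Lemma~\ref{lemH}. Inserting this in~\eqref{Jprime} proves~\eqref{mono}.
\mybox

\medskip
\noindent{\bf Proof of inequality~\eqref{main}.}
Let $\varepsilon\to0$ in $J(0)\le J(1)$. By~\eqref{norms}, the result is
$q^{d/2q}\|\F f\|_q\le p^{d/2p}\|f\|_p$, which is~\eqref{main} for polynomial $\phi$.
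Polynomials are dense in $L^p(\gamma)$, as $\gamma$ has finite exponential moments.
Since $\F$ is continuous from $L^p$ to $L^q$, the general case follows.
\mybox

\section{Determination of the extremal functions}

It remains to prove the last statement of Theorem~\ref{maintheo}.
Let $f\ne0$ give equality in~\eqref{main}, and define $\phi\in L^p(\gamma)$ by~\eqref{phi}.

For $0<\tau<p$ and any constant $c$, the function $e^{v^2/2-v^2/2\tau+c|v|}$ belongs to $L^q(\gamma)$.
So the integral in~\eqref{u} defines an entire function $u(\cdot,\tau)$, and convergence of $\phi$ in
$L^p(\gamma)$ implies locally uniform convergence of $u(\cdot,\tau)$. Moreover $\phi(v)e^{-v^2/2\tau}\in L^1$, and
\begin{equation}
\F\big(\phi(v)e^{-v^2/2\tau}\big)(y)=\tau^{d/2}e^{-\tau y^2/2}\,u(-i\tau y,\tau).
\label{inj}
\end{equation}
In particular $u(\cdot,\tau)\ne0$. Define $G$ by~\eqref{G}, and put $G_j=\partial G/\partial w_j$.

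\begin{lemm}
There is an $s\in(0,1)$ such that
\begin{equation}
\Delta(G,G_1)=\Delta(G,G_2)=U'[G_2]=0
\label{vanish}
\end{equation}
at all points~\eqref{points} where $G$ has rank~2.
\label{lemV}
\end{lemm}

\noindent{\bf Proof.}
Choose real polynomials $\phi_m\to\phi$ in $L^p(\gamma)$ and numbers $\varepsilon_m\downarrow0$.
Let $J_m,\Phi_m,X_m$ be the corresponding quantities of Proposition~\ref{flow}.
By~\eqref{norms}, \eqref{J0}, \eqref{J1} and the assumed equality, $J_m(1)$ is bounded and $J_m(1)-J_m(0)\to0$.
H\"older's inequality and~\eqref{mono} give
\begin{align*}
\int_0^1\!\!\int\langle X_m\rangle^{p/q}\,d\nu_s\,ds
&\le\Big(\int_0^1\!\!\int\Phi_m^{p/q-1}\langle X_m\rangle\,d\nu_s\,ds\Big)^{p/q}
\Big(\int_0^1J_m\,ds\Big)^{1-p/q}\\
&\le\Big(\frac{2q}{p}\big(J_m(1)-J_m(0)\big)\Big)^{p/q}J_m(1)^{1-p/q}\ \longrightarrow\ 0 .
\end{align*}
Along a subsequence, therefore, $\langle X_m\rangle\to0$ for almost all $(r,s)$.
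Fix an $s$ for which this holds for almost all~$r$.
Where $G$ has rank~2, $X_m$ converges pointwise to
\[
\Delta(G,G_1)+\Delta(G,G_2)+(2-p)\,U'[G_2]^2/U .
\]
By Fatou's lemma this sum of nonnegative terms vanishes almost everywhere on that open set.
By continuity it vanishes everywhere on it.
\mybox

\medskip
\noindent{\bf End of the proof of Theorem~\ref{maintheo}.}
Take $s$ from Lemma~\ref{lemV}, and let $\tau=p(1-s)$ and $g=u(\cdot,\tau)$.
At the points~\eqref{points} we have $w_1=r-i\rho y_1$ and $w_2=-i\rho y_2$, with $r,y_2>0$. Hence
\begin{equation}
WW^*=|w|^2I-2\rho ry_2\,\sigma_3,\qquad W^*W=|w|^2I+2\rho ry_2\,\sigma_3 ,
\label{WW}
\end{equation}
so $W$ is not normal. Note also that $z=r^2-\rho^2t^2-2i\rho rt\cos\theta$ takes every complex value.

We first show that $g$ is even. Otherwise some component $k(x)=k_0(x^2)+xk_1(x^2)$ of $g$ has $k_1\not\equiv0$.
The determinant of $k(W)$ is $k(\sqrt z)k(-\sqrt z)$, which does not vanish identically.
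So we can choose a point~\eqref{points} at which $z\ne0$, $k_1(z)\ne0$ and $k(W)$ is invertible.
There $G$ has rank~2, and by~\eqref{lift} and~\eqref{WW}
\[
\tr(\sigma_3GG^*)=-4\rho ry_2\,|g_1(z)|^2\ne0 .
\]
Thus the traceless part $N$ of $GG^*$ is nonzero. By~\eqref{vanish} and Lemma~\ref{lemH},
\[
\partial_{w_j}k(W)=Z_j\,k(W),\qquad Z_j=\zeta_jI+\xi_jN,\qquad \zeta_j\in\C,\ \xi_j\in\R\qquad(j=1,2).
\]
The matrix $w_1Z_1+w_2Z_2=Wk'(W)k(W)^{-1}$ is a linear combination of $I$ and $W$.
Its traceless part $(\xi_1w_1+\xi_2w_2)N$ is then both normal and a multiple of $W$, so it is zero.
The real and imaginary parts of $\xi_1w_1+\xi_2w_2=0$ give $\xi_1=\xi_2=0$. Hence both $Z_j$ are scalar, and
\[
(w_1\partial_{w_2}-w_2\partial_{w_1})\,k(W)=k_1(z)\,(w_1\sigma_2-w_2\sigma_1)
\]
is a multiple of $k(W)$. This is impossible, since $I$, $W$ and $w_1\sigma_2-w_2\sigma_1$ are linearly
independent for $z\ne0$.

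So $g(x)=g_0(x^2)$, and all blocks of $G$ are scalar matrices. Let $k_0\not\equiv0$ be a component of $g_0$,
and put $\beta=k_0'/k_0$. Where $k_0(z)\ne0$, the matrix $G$ has rank~2, so $G_2=ZG$ by~\eqref{vanish} and
Lemma~\ref{lemH}. The block of $k_0$ shows that $Z=2w_2\beta(z)I$, and therefore $g_0'(z)=\beta(z)g_0(z)$.
Since $U(cG)=|c|^qU(G)$ for $c\in\C$,
\[
0=U'[G_2]=q\,U\re\big(2w_2\beta(z)\big).
\]
As $w_2$ is purely imaginary and nonzero, $\beta(z)$ is real. A meromorphic function with real values is constant,
so $g(x)=g(0)e^{\beta x^2}$ with $g(0)\in\R^n$ and $\beta\in\R$.

The right hand side of~\eqref{inj} is now a nonzero real vector times $e^{-cy^2}$, with $c$ real.
It tends to zero at infinity, so $c>0$. By the injectivity of $\F$ on $L^1$, the function
$\phi(v)e^{-v^2/2\tau}$ is a real vector times a Gaussian.
Thus $f(x)=v\,e^{-\lambda x^2}$ with $v\in\R^n$ and $\lambda\in\R$, and $\lambda>0$ because $f\in L^p$.
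\mybox

\section{Summary}

For $\alpha\ge0$, the continuum limit of the discrete Hahn-Fourier transform obeys, on real functions,
the sharp Hausdorff--Young inequality of a Euclidean space of dimension $2\alpha+2$.
This holds for all exponents, whether or not the dimension is an integer. In contrast with the canonical
case, shifted Gaussians are not extremal. The theorem yields a sharp entropic uncertainty relation, and
a sharp Young inequality for the Dunkl convolution with one real factor.

Each of the two restrictions enters the proof of~\eqref{main} at one essential point.
Reality makes the two singular values equal in~\eqref{J0}, and $\alpha\ge0$ allows us to drop the term
$j=3$ in Proposition~\ref{flow}. We expect that $K_p$ in~\eqref{Kp} can be replaced by~1, and that
the inequality extends to $-\frac12<\alpha<0$. Neither statement is proved here.

\end{document}
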